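\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.45in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newtheorem*{errorconj}{Prime Pair Error Conjecture}
\newtheorem*{errorlower}{Prime Pair Error Lower Bound Conjecture}
\newtheorem*{normconj}{Vaughan's Conjecture}
\newtheorem*{normlower}{Vaughan's Lower Bound Conjecture}

\begin{document}

\title[The prime pair error and the $L^{1}$ norm]{The prime pair error and the $L^{1}$ norm: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chou, Haag, Huryn, and Ledoan that links the mean square error in the prime pair conjecture with the $L^{1}$ norm of the exponential sum over primes. Their two main inequalities both follow, in sharper form, from one application of H\"{o}lder's inequality.
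\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

For a large integer $N$, write
\[
S(\alpha) = \sum_{n \leq N} \Lambda(n) e(n\alpha),
\]
with $\Lambda$ the von Mangoldt function and $e(u) = e^{2\pi i u}$. Prime pairs are counted by the Fourier coefficients of $|S(\alpha)|^{2}$, namely
\[
\psi_{2}(N,k) = \sum_{\substack{n, n' \leq N \\ n' - n = k}} \Lambda(n)\Lambda(n').
\]
The constant coefficient is known from the prime number theorem with its classical error term:
\begin{equation} \label{eq-diagonal}
\psi_{2}(N,0) = \sum_{n \leq N} \Lambda(n)^{2} = N \log N + O(N).
\end{equation}
For $k \neq 0$, the prediction of Hardy and Littlewood \cite{HL} is $\mathfrak{S}(k)(N - |k|)$. Here $\mathfrak{S}(k)$ vanishes for odd $k$, and for even $k$ it is given by
\[
\mathfrak{S}(k) = 2C_{2} \prod_{\substack{p \mid k \\ p > 2}} \frac{p-1}{p-2},
\qquad
C_{2} = \prod_{p > 2} \frac{p(p-2)}{(p-1)^{2}}.
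\]
Chou, Haag, Huryn, and Ledoan \cite{CHHL} measured the accuracy of this prediction by
\[
E(N) = \sum_{1 \leq |k| \leq N} \bigl(\psi_{2}(N,k) - \mathfrak{S}(k)(N - |k|)\bigr)^{2},
\]
and numerical evidence led them to two conjectures.

\begin{errorconj}
$E(N) \sim c_{1} N^{2} (\log N)^{2}$ for some $c_{1} > 0$.
\end{errorconj}

\begin{errorlower}
$E(N) \gg N^{2} (\log N)^{2}$.
\end{errorlower}

The Goldbach analogue of the second conjecture is essentially a theorem of Montgomery and Vaughan \cite{MV}. When their method was adapted to differences of primes in \cite{CHHL}, it brought in the norm
\[
L = L(N) = \int_{0}^{1} |S(\alpha)| \, d\alpha.
\]
Vaughan \cite{Vaughan} had shown that $L \gg N^{1/2}$, and Goldston \cite{Goldston} that $L^{2} \leq (\frac{1}{2} + o(1)) N \log N$. Vaughan also suggested the true order of $L$. His suggestion appears in \cite{CHHL} in a strong and a weak form.

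\begin{normconj}
$L \sim c (N \log N)^{1/2}$ for some $c$ with $0 < c \leq 1/\sqrt{2}$.
\end{normconj}

\begin{normlower}
$L \gg (N \log N)^{1/2}$.
\end{normlower}

Our purpose is to give a simpler proof of the following relations among the four conjectures, and of the quantitative results behind them.

\begin{theorem}[Chou, Haag, Huryn, and Ledoan {\cite[Theorem 1]{CHHL}}] \label{thm-main}
\leavevmode
\begin{enumerate}
\item[(i)] Vaughan's Lower Bound Conjecture follows from the Prime Pair Error Conjecture.
\item[(ii)] The Prime Pair Error Lower Bound Conjecture follows from Vaughan's Conjecture with any $c < 1/\sqrt{2}$.
\item[(iii)] Vaughan's Conjecture with $c = 1/\sqrt{2}$ follows from $E(N) = o(N^{2} (\log N)^{2})$.
\end{enumerate}
\end{theorem}

\section{Statement of results} \label{sec-results}

From now on $N$ is sufficiently large, and
\[
A = \tfrac{1}{2} N \log N.
\]
The work lies in the following inequality.

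\begin{theorem} \label{thm-lower}
There is a computable absolute constant $c_{2} > 0$ such that
\[
\bigl(A^{2} + 3E(N) + c_{2} N A\bigr) L^{2} \geq A^{3}.
\]
\end{theorem}

The two main inequalities of \cite{CHHL} can be read off from it.

\begin{corollary} \label{cor-deficit}
If $L^{2} \leq A - 2c_{2}N$, then
\[
E(N) \geq \tfrac{1}{6} A (A - L^{2}) \geq \tfrac{1}{6} (A - L^{2})^{2}.
\]
\end{corollary}

Indeed, since $0 < L^{2} \leq A$, Theorem \ref{thm-lower} gives
\[
3E(N) + c_{2} N A \geq \frac{A^{2}}{L^{2}} (A - L^{2}) \geq A (A - L^{2}),
\]
and by hypothesis $c_{2} N A$ is at most half of the right side. The weaker of the two bounds in Corollary \ref{cor-deficit} is \cite[Theorem 3]{CHHL}. Under the stated hypothesis it yields $E(N) \gg N^{2}$, whereas the stronger one yields $E(N) \gg N^{2} \log N$.

\begin{corollary} \label{cor-product}
Unconditionally,
\[
\bigl(E(N) + N^{2} (\log N)^{2}\bigr) L^{2} \gg N^{3} (\log N)^{3}.
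\]
\end{corollary}

This needs only $NA \leq A^{2}$. It sharpens \cite[Theorem 4]{CHHL}, where $L$ is accompanied by an additional term $O((N \log\log N)^{1/2})$.

For part (iii) of Theorem \ref{thm-main} we must also bound $L$ from above. Goldston's estimate would serve, but the following weaker one is enough and is a by-product of our argument.

\begin{theorem} \label{thm-upper}
Unconditionally,
\[
L \leq \bigl(A^{2} + 2E(N) + O(NA)\bigr)^{1/4} + O\bigl((N \log\log N)^{1/2}\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) If $E(N) \ll A^{2}$, then $L^{2} \gg A$ by Corollary \ref{cor-product}.

(ii) Here $A - L^{2} \sim (1 - 2c^{2}) A$ with $1 - 2c^{2} > 0$, so $E(N) \gg A^{2}$ by Corollary \ref{cor-deficit}.

(iii) If $E(N) = o(A^{2})$, then Theorem \ref{thm-lower} gives $L \geq (1 + o(1)) A^{1/2}$, and Theorem \ref{thm-upper} gives $L \leq (1 + o(1)) A^{1/2}$.
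\end{proof}

We keep the framework of \cite{CHHL}, which goes back to \cite{MV}: a nonnegative function, built from a truncation of $\mathfrak{S}(k)$, is subtracted from $|S|^{2}$ to leave a remainder $h$. The use of H\"{o}lder's inequality with exponents $3/2$ and $3$ is likewise taken from \cite[Section 5]{CHHL}. The simplification comes from two changes.

First, we insert the one-sided bound $h \leq |S|^{2}$ before applying H\"{o}lder's inequality. The norm $L$ then appears with no error term, and the separate argument of \cite[Lemma 1]{CHHL} becomes unnecessary. We can also afford to lose a factor $\log N$ in the mean square of the tail of $\mathfrak{S}(k)$.

Second, we truncate $\mathfrak{S}(k)$ as a divisor sum instead of as a Ramanujan series. All terms are then nonnegative, and the tail is estimated by counting multiples. This replaces the asymptotic formula of Goldston, Hunts, and Ngotiaoco \cite[Theorem 2]{GHN}, proved by contour integration, on which \cite{CHHL} relies.

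As a result, the only facts about primes that we use are \eqref{eq-diagonal} and Mertens' estimate $\sum_{p \leq N} 1/p = \log\log N + O(1)$. No sieve approximation to $\Lambda$ is needed. The $\Omega$-result \cite[Theorem 2]{CHHL} and the refinement of Goldston's bound \cite[Theorem 5]{CHHL} are neither used nor reproved.

\section{Proof of Theorem \ref{thm-lower}} \label{sec-lower}

All implied constants below are absolute and computable. Let $f$ be the multiplicative function supported on the odd squarefree integers with $f(p) = 1/(p-2)$ for $p > 2$. Since $(p-1)/(p-2) = 1 + f(p)$, multiplying out gives the classical expansion (compare \cite[Section 2]{GS})
\begin{equation} \label{eq-divisor}
\mathfrak{S}(k) = 2C_{2} \sum_{2d \mid k} f(d) \qquad (k \neq 0).
\end{equation}
We need two estimates for $f$. The first is standard. The second is the counterpart for \eqref{eq-divisor} of a bound of Goldston for the tail of the Ramanujan series (see \cite[(1.10)]{GHN}).

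\begin{lemma} \label{lem-f}
For $y \geq 1$,
\begin{equation} \label{eq-head}
2C_{2} \sum_{d \leq y} f(d) = \log y + O(1)
\end{equation}
and
\begin{equation} \label{eq-tail}
\sum_{k \leq N} \Biggl( \sum_{\substack{d \mid k \\ d > y}} f(d) \Biggr)^{2} \ll \frac{N \log N}{y^{2}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $f(d) = \sum_{mn = d} u(m)/n$, where $u$ is multiplicative with $u(p) = f(p) - 1/p$, $u(p^{2}) = -f(p)/p$, and $u(p^{j}) = 0$ for $j \geq 3$. Both $u(p)$ and $u(p^{2})$ are $O(p^{-2})$. Hence $\sum_{m} |u(m)| m^{1/4}$ converges, and
\[
\sum_{m} u(m) = \prod_{p} (1 + f(p)) \Bigl(1 - \frac{1}{p}\Bigr) = \frac{1}{2C_{2}}.
\]
The formula $\sum_{n \leq y/m} 1/n = \log y + O(\log 2m)$ holds for every $m \geq 1$, including $m > y$. Multiplying it by $u(m)$ and summing proves \eqref{eq-head}.

By \eqref{eq-head}, the sum of $f$ over any interval $(t, 2t]$ is $O(1)$, and so
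\[
\sum_{m > t} \frac{f(m)}{m} \ll \frac{1}{t} \qquad (t > 0).
\]
Expand the square in \eqref{eq-tail}, and write the two divisors as $rm$ and $rm'$ with $(m, m') = 1$. At most $N/(rmm')$ values of $k$ are divisible by both. Since $f(rm) \leq f(r) f(m)$, the left side of \eqref{eq-tail} is at most
\[
N \sum_{r \leq N} \frac{f(r)^{2}}{r} \Biggl( \sum_{m > y/r} \frac{f(m)}{m} \Biggr)^{2}
\ll \frac{N}{y^{2}} \sum_{r \leq N} r f(r)^{2}
\leq \frac{N}{y^{2}} \prod_{2 < p \leq N} \Bigl(1 + \frac{p}{(p-2)^{2}}\Bigr).
\]
The product is $O(\log N)$ by Mertens' estimate.
\end{proof}

Let $I(\alpha) = \sum_{n \leq N} e(n\alpha)$. Averaging the Fej\'{e}r kernel $|I(\alpha)|^{2}$ over rational translates, a familiar device in $L^{1}$ problems (see, for example, \cite{EJLT}), gives
\begin{equation} \label{eq-kernel}
K_{q}(\alpha) = \frac{1}{q} \sum_{b = 1}^{q} \Bigl| I\Bigl(\alpha + \frac{b}{q}\Bigr) \Bigr|^{2}
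= \sum_{\substack{|k| \leq N \\ q \mid k}} (N - |k|) e(k\alpha).
\end{equation}
Thus $K_{q}$ is nonnegative and has mean $N$. Take $y = N^{1/2}$, and put
\[
P(\alpha) = 2C_{2} \sum_{d \leq y} f(d) K_{2d}(\alpha),
\qquad
h(\alpha) = |S(\alpha)|^{2} - P(\alpha).
\]
By \eqref{eq-diagonal} and \eqref{eq-head}, the mean of $h$ is
\begin{equation} \label{eq-mean}
a = \int_{0}^{1} h \, d\alpha = N \log N - N \log y + O(N) = A + O(N).
\end{equation}
By \eqref{eq-divisor} and \eqref{eq-kernel}, its $k$th Fourier coefficient for $1 \leq |k| \leq N$ is
\[
\bigl(\psi_{2}(N,k) - \mathfrak{S}(k)(N - |k|)\bigr) + 2C_{2} (N - |k|) \sum_{\substack{2d \mid k \\ d > y}} f(d),
\]
and the coefficients with $|k| > N$ vanish. Parseval's identity, the inequality $(v + w)^{2} \leq 2v^{2} + 2w^{2}$, and \eqref{eq-tail} therefore give
\begin{equation} \label{eq-square}
\int_{0}^{1} h^{2} \, d\alpha \leq a^{2} + 2E(N) + O(N^{2} \log N) = A^{2} + 2E(N) + O(NA).
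\end{equation}

Since $P \geq 0$, we have $h \leq |S|^{2}$. It follows that
\[
h \leq |S|^{2/3} |h|^{2/3}
\]
where $h \geq 0$, and this holds trivially where $h < 0$. Integrating, applying H\"{o}lder's inequality with exponents $3/2$ and $3$, and cubing, we find that
\[
a^{3} \leq L^{2} \int_{0}^{1} h^{2} \, d\alpha.
\]
Multiply by $(A/a)^{3}$, which is $1 + O(N/A)$ by \eqref{eq-mean}, and insert \eqref{eq-square}. As $N/A \to 0$, the result for large $N$ is
\[
A^{3} \leq L^{2} \bigl(A^{2} + 3E(N) + O(NA)\bigr),
\]
which is Theorem \ref{thm-lower}. \qed

\section{Proof of Theorem \ref{thm-upper}} \label{sec-upper}

From $|S|^{2} = h + P$ we get $|S| \leq |h|^{1/2} + P^{1/2}$, and hence
\[
L \leq \Bigl( \int_{0}^{1} h^{2} \, d\alpha \Bigr)^{1/4} + \int_{0}^{1} P^{1/2} \, d\alpha.
\]
The first term is covered by \eqref{eq-square}. For the second we borrow the splitting used in \cite[Section 5]{CHHL}. Let $z = y/(\log N)^{2}$, and write $P = P_{1} + P_{2}$ according as $d \leq z$ or $z < d \leq y$. Then $P^{1/2} \leq P_{1}^{1/2} + P_{2}^{1/2}$.

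The square root is subadditive and $\int_{0}^{1} |I| \, d\alpha \ll \log N$, so \eqref{eq-kernel} gives $\int_{0}^{1} K_{q}^{1/2} \, d\alpha \ll q^{1/2} \log N$. By subadditivity again, the Cauchy--Schwarz inequality, and \eqref{eq-head},
\[
\int_{0}^{1} P_{1}^{1/2} \, d\alpha
\ll \log N \sum_{d \leq z} (d f(d))^{1/2}
\ll z (\log N)^{3/2}
\leq N^{1/2}.
\]
Finally, the Cauchy--Schwarz inequality and \eqref{eq-head} show that
\[
\Bigl( \int_{0}^{1} P_{2}^{1/2} \, d\alpha \Bigr)^{2}
\leq \int_{0}^{1} P_{2} \, d\alpha
= 2C_{2} N \sum_{z < d \leq y} f(d)
\ll N \log\log N.
\]
Theorem \ref{thm-upper} follows. \qed

\end{document}
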